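\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jX}{\langle X\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large Uniqueness and non-uniqueness in inverse scattering for the
time-dependent Schr\"odinger equation on the line
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We prove that a potential $V(x,t)$ of any size that decays
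like $e^{-\varepsilon\sqrt{|x|+|t|}}$ is determined by its scattering operator
among all rapidly decreasing potentials. We also construct a continuum of real
Schwartz potentials with one and the same scattering operator.

\section{Introduction}

Consider the Schr\"odinger equation in one space dimension,
\begin{equation}\label{eq}
i\partial_t\psi+\partial_x^2\psi=V(x,t)\psi,\qquad X=(x,t)\in\R^2 ,
\end{equation}
where $V\in L^1_tL^\infty_x$. Put $U(t)=e^{it\partial_x^2}$,
$\X=C_b(\R_t;L^2(\R_x))$ and $\jX=(1+|X|^2)^{1/2}$. Every solution $\psi\in\X$
has asymptotic states
\begin{equation}
f_\pm=\lim_{t\to\pm\infty}U(-t)\psi(t)\quad\text{in }L^2(\R),
\end{equation}
and the maps $W(t)\colon f_-\mapsto\psi(t)$ and $S\colon f_-\mapsto f_+$ are
bounded and invertible on $L^2(\R)$. The inverse scattering problem asks whether
the scattering operator $S=S_V$ determines $V$.

In two or more space dimensions the high velocity limit of $S$ gives the X-ray
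transform of a short range potential at each time, and uniqueness follows
\cite{EW}, \cite{W}. On the line this limit gives only $\int V(x,t)\,dx$. The
problem is then formally determined, since $V$ and the kernel of $S$ both depend
on two variables.

Inverse scattering for (\ref{eq}) was developed in connection with the KP~I
equation by Manakov \cite{M} and by Fokas and Ablowitz \cite{FA}. Zhou \cite{Z}
gave a rigorous theory based on triangular factorization. This method recovers
$V$ from $S$ when the Jost solutions have no singularities in the spectral
parameter, for instance when $V$ is small. In the presence of singularities it
uses additional data. Some restriction is necessary, because the KP~I lumps
\cite{MZ} are real potentials of size $O(\jX^{-2})$ with $S=I$. To our
knowledge, the problem was open for large potentials, even in $C_c^\infty(\R^2)$.

We use two decay conditions for measurable complex-valued potentials:
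\begin{align}
|V(X)|&\le C_N\jX^{-N}&&\text{for every }N,\label{rapid}\\
|V(X)|&\le Ce^{-\varepsilon\sqrt{|X|}}&&\text{for some }\varepsilon>0.\label{root}
\end{align}

\begin{theorem}\label{th1}
Let $V_1$ satisfy (\ref{root}) and let $V_2$ satisfy (\ref{rapid}). If
$S_{V_1}=S_{V_2}$, then $V_1=V_2$ almost everywhere.
\end{theorem}

The second theorem shows that (\ref{root}) cannot be weakened to (\ref{rapid}),
and that (\ref{rapid}) cannot be weakened to decay of any fixed power.

\begin{theorem}\label{th2}
There are a real potential $V$ and pairwise distinct real potentials
$V_\lambda\neq V$, $\lambda\ge\lambda_0$, with $S_{V_\lambda}=S_V$, in each of
the following situations.

(a) $V$ and $V_\lambda$ belong to the Schwartz class $\mathcal S(\R^2)$, and
$V_\lambda\to V$ in $\mathcal S(\R^2)$ as $\lambda\to\infty$.

(b) $V\in C_c^\infty(\R^2)$, and $V_\lambda$ is smooth and $O(\jX^{-N})$, where
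$N$ is prescribed arbitrarily.
\end{theorem}

Theorem \ref{th1} is derived in Section \ref{s3} from Propositions \ref{p31} and
\ref{p32}. The first removes the contribution of the non-real singularities of
the Jost solutions. The second shows that $W_1(t)W_2(t)^{-1}$ is a local
operator. Theorem \ref{th2} is derived in Section \ref{s4} from Propositions
\ref{p41} and \ref{p42}. There we build a potential that totally reflects one
wave coming from the left and one coming from the right, and we apply a Darboux
transformation generated by these two waves.

Several ingredients are borrowed. The Jost solutions and their relation to
triangular truncations of $S$ belong to the theory of \cite{M}, \cite{FA},
\cite{Z}. Continuing identities for scattering data past the zeros of a Fredholm
determinant, in place of a smallness assumption, is a technique of \cite{GN},
\cite{KN} for the stationary equation in the plane. Condition (\ref{root}) and
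its use through Gevrey classes go back to Pavlov \cite{P}. For binary Darboux
transformations see \cite{MS}, \cite{BPPP}.

We do not determine whether the square root in (\ref{root}) can be replaced by a
smaller power of $|X|$. Related uniqueness theorems are proved in \cite{CR}, for
a finite time interval in dimension at least two, and in \cite{J}, for curved
backgrounds.

\section{Direct scattering for the time-dependent Schr\"odinger equation}

In this section $V$ satisfies (\ref{rapid}). We write
$\hat f(p)=\int e^{-ipx}f\,dx$ and $e_k(X)=e^{i(kx-k^2t)}$. Integrals without a
differential are over $\R^2$. A function of $k$ on a relatively open subset of
$\{\Im k\ge0\}$ is called \emph{regular} if it is $C^\infty$ there and
holomorphic for $\Im k>0$.

For $\Im k\ge 0$ define
\begin{equation}\label{g}
g_k(X)=-\frac{i}{2\pi}\int_{-\infty}^0\frac{e_{k+p}(X)}{e_k(X)}\,dp\quad(t>0),
\qquad
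g_k(X)=\frac{i}{2\pi}\int_0^{\infty}\frac{e_{k+p}(X)}{e_k(X)}\,dp\quad(t<0),
\end{equation}
and $G_k=e_kg_k$. The same letters denote the convolution operators. The
integrand has modulus $e^{-2|pt|\Im k}$. Van der Corput's lemma, direct
integration and Plancherel's theorem give, respectively,
\begin{equation}\label{gb}
|g_k(X)|\le C|t|^{-1/2},\qquad |g_k(X)|\le\frac1{4\pi|t|\Im k},\qquad
\|g_kF\|_{\X}\le\|F\|_{L^1_tL^2_x},
\end{equation}
with $C$ independent of $k$. After rotating the contour, $G_k(X)$ is the
integral of $-\frac i{2\pi}e_p(X)\,dp$ from a fixed direction at infinity to
$k$. Hence it is entire in $k$, and
\begin{equation}\label{dG}
\partial_kG_k=-\tfrac i{2\pi}e_k .
\end{equation}
Thus $g_{k+h}=(e_k/e_{k+h})g_k-\frac i{2\pi}\int_0^h(e_{k+s}/e_{k+h})\,ds$.
Cauchy's inequality on the circle $|h|=n/(n+\jX)$ yields, for $k$ in a bounded
set,
\begin{equation}\label{gd}
|\partial_k^ng_k(X)|\le C^{n+1}(n+\jX)^n(1+|t|^{-1/2}).
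\end{equation}
Put $D=e_k^{-1}\partial_ke_k=\partial_k+i(x-2kt)$. If $H(X,k)$ and its
$k$-derivatives decrease rapidly in $X$, then (\ref{dG}) gives
\begin{equation}\label{D}
D(g_kH)=g_kDH-\frac i{2\pi}\int H .
\end{equation}

Choose a positive, continuous, rapidly decreasing function $\rho$ with
$|V|\le C\rho^3$. Let $\Z$ be the Banach space of all $u$ with
$\rho u\in L^\infty_tL^2_x$. It contains $\X$ and all polynomially bounded
functions. Put $K(k)u=g_k(Vu)$. By (\ref{gb}) and (\ref{gd}), $K(k)$ maps $\Z$
boundedly into $\X$, the function $K(k)u$ is continuous, and
\begin{equation}\label{Kb}
|\partial_k^nK(k)u(X)|\le C_n\jX^n\|u\|_\Z .
\end{equation}
This bound is locally uniform in $k$, and uniform when $n=0$. So $K$ is a regular
family of operators on $\Z$. Each $K(k)$ is compact, as a norm limit of operators
with continuous compactly supported kernels. The \emph{exceptional set} $\E$
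consists of those $k$, $\Im k\ge0$, for which $I-K(k)$ is not invertible.

\begin{statement}\label{st1}
For large $|k|$ the operators $(I-\sigma K(k))^{-1}$, $0\le\sigma\le1$, exist and
are uniformly bounded. The set $\E$ is compact, and $(I-K(k))^{-1}$ is
meromorphic for $\Im k>0$.
\end{statement}

\begin{proof}
Write $g_k=g_k^++g_k^-$ with $g_k^\pm$ supported in $\pm t>0$. The operators
$g_k^\pm V$ map $\Z$ into $\X$. On $\X$ they are of Volterra type, with Neumann
series bounded by $\exp\|V\|_{L^1_tL^\infty_x}$. Hence
$(I-\sigma g_k^\pm V)^{-1}$ are uniformly bounded on $\Z$.

If $t\Re k\le0$, the derivative of the phase in (\ref{g}) is at least
$x+2|t\Re k|$. When this number is positive, integration by parts gives
$|g_k(X)|\le C/(x+2|t\Re k|)$. Together with (\ref{gb}), this shows that
$\|g_k^\mp V\|\to0$ as $k\to\infty$ with $\pm\Re k\ge0$. The first assertion
follows. The others follow from it and the analytic Fredholm theorem.
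\end{proof}

For $k\notin\E$ the Jost solution is
\begin{equation}
\psi(k)=e_k\mu(k),\qquad \mu(k)=(I-K(k))^{-1}1 .
\end{equation}
By (\ref{Kb}), the $k$-derivatives of $\mu$ are polynomially bounded in $X$, and
$\mu$ is uniformly bounded for large $|k|$.

Now let $k$ be real. Let $\Pi_k$ be the projection of $L^2(\R)$ onto the
frequencies $p>k$, and put
\[
Jf=U(t)f,\qquad J'F=\int_\R U(-s)F(s)\,ds,\qquad
G^rF=-i\int_{-\infty}^tU(t-s)F(s)\,ds .
\]
The Volterra inverse $T=(I-G^rV)^{-1}$ is bounded on $\Z$, and $TJf_-$ is the
solution with incoming state $f_-$. From (\ref{g}) and Duhamel's formula,
\begin{equation}\label{GS}
G_k=G^r+iJ\Pi_kJ',\qquad S=I-iJ'VTJ .
\end{equation}
Set $A_k=I-\Pi_k+\Pi_kS$.

\begin{statement}\label{st2}
Let $k$ be real.

(i) $I-K(k)$ is invertible if and only if $A_k$ is. The quantities
$1+\|(I-K(k))^{-1}\|$ and $1+\|A_k^{-1}\|$ are comparable uniformly in $k$.

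(ii) If $k\notin\E$, then the function $T^{-1}\psi(k)$ and the numbers
$\int e_p^{-1}V\psi(k)$, $p\in\R$, depend on $V$ only through $S$.
\end{statement}

\begin{proof}
(i) Multiplication by $e_k$ is an isometry of $\Z$ that conjugates $K(k)$ to
$G_kV$. With $B=i\Pi_kJ'VT$, formulas (\ref{GS}) give $I-G_kV=(I-JB)T^{-1}$ and
$A_k=I-BJ$. Now use the identity $(I-ab)^{-1}=I+a(I-ba)^{-1}b$ in both
directions.

(ii) For Schwartz $f$ we have
$i(S-I)f=\frac1{2\pi}\int\hat f(k)\,J'VTe_k\,dk$. So $S$ determines the
continuous $L^2$-valued function $q_0(k)=J'VTe_k$. Put $q=J'V\psi(k)$. The
equation $\psi=e_k+G_kV\psi$ gives
\[
T^{-1}\psi(k)=e_k+iJ\Pi_kq,\qquad q=q_0+(I-S)\Pi_kq .
\]
Hence $A_k\Pi_kq=\Pi_kq_0$. Thus $S$ determines $\Pi_kq$, and then
$T^{-1}\psi(k)$ and $q$. Finally, $\hat q(p)=\int e_p^{-1}V\psi(k)$.
\end{proof}

We say that $S$ has \emph{finite type} if for each $k_0\in\R$ there is $m$ such
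that $A_k^{-1}$ exists and is $O(|k-k_0|^{-m})$ for real $k\ne k_0$ near $k_0$.

\begin{statement}\label{st3}
(i) If $S$ has finite type, then $\E$ is finite, and near each $k_0\in\E$ the
family $(k-k_0)^m(I-K(k))^{-1}$ is regular for some $m$.

(ii) If $V$ satisfies (\ref{root}), then $S$ has finite type.
\end{statement}

\begin{proof}
Fix $k_0\in\R$. Choose bounded maps $a\colon\C^l\to\Z$ and $b\colon\Z\to\C^l$
such that $B(k)=I-K(k)+ab$ is invertible near $k_0$. The matrix
$N=I-bB^{-1}a$ and its determinant $d$ are regular near $k_0$. The zeros of $d$
are the points of $\E$, and elsewhere
\[
N^{-1}=I+b(I-K)^{-1}a,\qquad (I-K)^{-1}=B^{-1}+B^{-1}aN^{-1}bB^{-1}.
\]
By Statement \ref{st2}(i), the finite type condition at $k_0$ holds exactly when
$d$ does not vanish to infinite order there. In that case $d=(k-k_0)^md_0$ with
$d_0$ regular and $d_0(k_0)\ne0$. With Statement \ref{st1}, this proves (i).

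The assertion (ii) does not involve $\rho$, so we may take
$\rho=e^{-\varepsilon\sqrt{|X|}/3}$. Then (\ref{gd}) gives
$\|\partial_k^nK\|\le C^{n+1}n!^2$. Such Gevrey bounds are preserved by products
and inverses, so they hold for $d$. Suppose that $d$ vanishes to infinite order
at $k_0$. Taylor's formula gives $|d(k)|\le C^{n+1}n!\,|k-k_0|^n$ for all $n$,
whence $\log|d(k)|\le C-c|k-k_0|^{-1}$ with $c>0$. A nonzero bounded holomorphic
function in a half-disc has locally integrable logarithm on the diameter.
Therefore $d\equiv0$, contrary to Statement \ref{st1}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

We prove uniqueness under a weaker hypothesis: \emph{$V_1$ and $V_2$ satisfy
(\ref{rapid}) and have the same scattering operator $S$, of finite type.} By
Statement \ref{st3}(ii) this is sufficient. We use one weight $\rho$ for both
potentials, mark their objects by the indices $1,2$, and put $\E=\E_1\cup\E_2$.
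This set is finite.

Let $h_j(X,k)=e_k\,\partial_k^je_k^{-1}$, which is a polynomial in $X$ and $k$.
We call the numbers $\int h_j(\cdot,k)H$, $j\ge0$, the \emph{moments of $H$ at
$k$}.

\begin{lemma}\label{l31}
Let $\Im k_0>0$, $r\in\Z$ and $r=K_1(k_0)r$. If all moments of $V_1r$ at $k_0$
vanish, then $r=0$.
\end{lemma}

\begin{proof}
By (\ref{Kb}), $r$ is bounded. Put
$r_n(k)=r\sum_{j\le n}h_j(\cdot,k_0)(k-k_0)^j/j!$. The sum is a Taylor polynomial
of $e_{k_0}/e_k$, which is annihilated by $D$. So $Dr_n=O(|k-k_0|^n)$. Also
$\int V_1r_n=0$. By (\ref{D}),
\[
D(I-K_1)r_n=(I-K_1)Dr_n=O(|k-k_0|^n).
\]
The holomorphic $\Z$-valued function $(I-K_1)r_n$ vanishes at $k_0$, so it
vanishes there to order $n+1$. Take $n$ at least the order of the pole of
$(I-K_1)^{-1}$. Then $r=r_n(k_0)=0$.
\end{proof}

Fix $f\in C_c^\infty(\R)$, write $f\delta$ for $f(x)\delta(t)$, and put
\[
\nu_0(k)=g_k(e_k^{-1}f\delta),\qquad \nu(k)=(I-K_2(k))^{-1}\nu_0(k),\qquad
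\beta(k)=\hat f(k)+\int V_2\nu(k).
\]
By (\ref{g}), $\nu_0(k)$ is a bounded function and
$\|\nu_0(k)\|_{L^\infty_tL^2_x}\le\|e^{-ikx}f\|_{L^2}$. By (\ref{dG}),
$D\nu_0=-\frac i{2\pi}\hat f(k)$. Hence the $k$-derivatives of $\nu_0$ are
polynomially bounded in $X$. By (\ref{Kb}) the same is true of $\nu$ off $\E$,
and of $(k-k_0)^m\nu$ and $(k-k_0)^m\mu_j$ near $k_0\in\E$ for large $m$.
Applying (\ref{D}) to $\nu=\nu_0+g_kV_2\nu$ gives
$(I-K_2)D\nu=-\frac i{2\pi}\beta$, that is,
\begin{equation}\label{exact}
\partial_k(e_k\nu)=-\tfrac i{2\pi}\beta\,\psi_2 .
\end{equation}

\begin{proposition}\label{p31}
For each $X$, all residues of $\beta(k)\psi_1(X,k)$ in $\Im k>0$ are zero.
\end{proposition}

\begin{proof}
Put $H=\beta(V_1\mu_1-V_2\mu_2)$, so that $\beta(\mu_1-\mu_2)=g_kH$.
Differentiate the integrals of Statement \ref{st2}(ii) in $p$ at $p=k$. This
shows that all moments of $H(k)$ at $k$ vanish for real $k\notin\E$. They are
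regular functions of $k$, so they vanish for all $k\notin\E$. This property of a
family $H$ survives multiplication by scalar functions of $k$. It also survives
the application of $D$, because
\[
\int h_jDH=\partial_k\int h_jH-\int h_{j+1}H .
\]

Let $\Im k_0>0$. For a family $F$ with a pole of order at most $m$ at $k_0$, put
\[
\res F=e_{k_0}^{-1}\Res_{k=k_0}(e_kF)
=\frac1{(m-1)!}\,D^{m-1}\big[(k-k_0)^mF\big]\Big|_{k=k_0}.
\]
By the preceding remarks and (\ref{D}), $\res(g_kH)=g_{k_0}\res H$, and all
moments of $\res H$ at $k_0$ vanish. By (\ref{exact}), $\res(\beta\mu_2)=0$.
Therefore $r=\res(\beta\mu_1)$ satisfies $\res H=V_1r$ and $r=g_{k_0}V_1r$.
Lemma \ref{l31} gives $r=0$.
\end{proof}

\begin{proposition}\label{p32}
Let $\Omega(t)=W_1(t)W_2(t)^{-1}$. If $f,\varphi\in C_c^\infty(\R)$ and
$\max\supp f<\min\supp\varphi$, then $\int\varphi\,\Omega(0)f\,dx=0$.
\end{proposition}

\begin{proof}
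1. Let $k\in\R\setminus\E$ and $y=e_k\nu$. Then $y=G_k(f\delta+V_2y)$, and
(\ref{GS}) gives
\begin{equation}\label{ya}
T_2^{-1}y=G^r(f\delta)+Ja,\qquad a=a(k)=i\Pi_k(f+J'V_2y).
\end{equation}
Put $f_0=W_2(0)^{-1}f$. The function $T_2G^r(f\delta)$ is zero for $t<0$ and
equals $-iW_2(t)f_0$ for $t>0$. Computing its outgoing state, we find
$f+J'V_2T_2G^r(f\delta)=Sf_0$. Thus $f+J'V_2y=Sf_0+i(S-I)a$, and
\[
a=iA_k^{-1}\Pi_kSf_0=if_0-iA_k^{-1}(I-\Pi_k)f_0 .
\]
The operators $A_k^{-1}$ are uniformly bounded for large $|k|$. Hence the
function $M(k)=\int\varphi\,W_1(0)a(k)\,dx$ satisfies
\begin{equation}\label{lim}
M(+\infty)=0,\qquad M(-\infty)=i\int\varphi\,\Omega(0)f\,dx .
\end{equation}

2. By (\ref{ya}), (\ref{exact}) and Statement \ref{st2}(ii),
\[
\partial_k(T_1Ja)=-\tfrac i{2\pi}\beta\,T_1T_2^{-1}\psi_2
=-\tfrac i{2\pi}\beta\,\psi_1\quad\text{in }\Z .
\]
The function $T_1Ja$ lies in the closed subspace of those $u\in\Z$ for which
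$t\mapsto\rho u(t)\in L^2$ is continuous. On this subspace the functional
$u\mapsto\int\varphi\,u(\cdot,0)\,dx$ is bounded. Consequently $M'=\Phi$ on
$\R\setminus\E$, where
\[
\Phi(k)=-\frac i{2\pi}\beta(k)\int\varphi(x)\psi_1(x,0,k)\,dx .
\]
Moreover, by (\ref{ya}) and Statement \ref{st3}(i), near a real $k_0\in\E$ the
function $(k-k_0)^mM$ is smooth and $(k-k_0)^m\Phi$ is regular, for large $m$.

3. By Proposition \ref{p31}, $\Phi$ has a single-valued primitive $\Psi$ on
$\{\Im k\ge0\}\setminus\E$. The difference $M-\Psi$ is locally constant on
$\R\setminus\E$. Let $k_0\in\E$ be real, and choose a polynomial $Q$ in
$(k-k_0)^{-1}$ such that $M-Q$ is smooth at $k_0$. For large $m$ the regular
function $(k-k_0)^m(\Phi-Q')$ vanishes to order $m$ at $k_0$, so $\Phi-Q'$ is
regular. Then $\Psi-Q$ is continuous at $k_0$, and $M-\Psi$ has no jump there.
We may therefore assume that $\Psi=M$ on all of $\R\setminus\E$.

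4. Let $\eta=\min\supp\varphi-\max\supp f>0$. Statement \ref{st1} and the bounds
on $\nu_0$ and $\mu_1$ give $|\Phi(k)|\le Ce^{-\eta\Im k}$ for large $|k|$.
Integrate vertically from the real axis where $|\Re k|$ is large, and then
horizontally across the remaining half-strip. This shows that $\Psi$ is bounded
near infinity. By Lindel\"of's theorem \cite[\S5.64]{T}, if a function is bounded
and holomorphic near infinity in the half-plane, is continuous up to the
boundary, and has limits along both real half-axes, then these limits coincide.
Now use (\ref{lim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The hypotheses of the theorem are invariant under translations in $t$ and under
$x\mapsto-x$. So is the weaker hypothesis of this section. Indeed, time
translation conjugates $A_k$ by a unitary operator, and reflection turns $A_{-k}$
into an operator unitarily equivalent to $\tilde A_k=\Pi_k+(I-\Pi_k)S$, provided
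that finite type is required of both $A_k$ and $\tilde A_k$. We include this
requirement in the weaker hypothesis from now on. Under (\ref{root}) it holds by
Statement \ref{st3}(ii), applied to $V_1(x,t)$ and to $V_1(-x,t)$.

By Proposition \ref{p32} and its reflected version, $\Omega(t)$ commutes with
multiplication by the indicator function of every half-line. Hence it is
multiplication by a bounded function $\omega(\cdot,t)$. By Duhamel's formula,
for $\varphi,\chi\in C_c^\infty(\R)$ and almost every $t$,
\[
\frac d{dt}\int\omega\varphi\chi\,dx
=i\int\omega(\varphi\chi''-\varphi''\chi)\,dx
-i\int(V_1-V_2)\,\omega\varphi\chi\,dx .
\]
The first integral on the right is antisymmetric in $\varphi,\chi$ and the other
two terms are symmetric, so that integral is zero. Taking $\chi=1$ near
$\supp\varphi$, we get $\partial_x^2\omega=0$. Since $\omega$ is bounded, it
depends only on $t$. It does not vanish, because $\Omega(t)$ is invertible. Thus
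$V_1-V_2=i\omega'/\omega$ is independent of $x$, and by (\ref{rapid}) it is zero.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

From now on $k=0$. We write $G=G_0=g_0$ and $h_j=h_j(\cdot,0)$. The polynomial
$h_j$ equals $(-ix)^j$ plus terms of lower total degree. We put
$\check u(X)=u(-X)$ and call $V$ \emph{even} if $\check V=V$.

Let $V$ be a real even Schwartz function, and suppose that
\begin{equation}\label{pair}
u=GVu,\qquad 0\ne u\in\X .
\end{equation}
Then $u$ solves (\ref{eq}). By (\ref{g}), its asymptotic states are given by
\begin{equation}\label{fpm}
\hat f_-=ic\,\mathbf 1_{p>0},\qquad \hat f_+=-ic\,\mathbf 1_{p<0},\qquad
c(p)=\int e_p^{-1}Vu .
\end{equation}
So $u$ comes from the left and is totally reflected. Note that $c\not\equiv0$
and $c^{(j)}(0)=\int h_jVu$. We call $(V,u)$ a \emph{pair of order $n$},
$0\le n\le\infty$, if $c^{(j)}(0)=0$ for all $j<n$. The pair is \emph{compact}
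if $V$ has compact support; in that case $c$ is entire.

The following two lemmas are proved in Section \ref{s5}.

\begin{lemma}\label{l41}
There exists a compact pair of order $0$.
\end{lemma}

\begin{lemma}\label{l42}
Let $(V,u)$ be a compact pair and let $0\le n<\infty$. There is a
finite-dimensional space $\mathcal Y$ of real even functions in
$C_c^\infty(\R^2)$ such that the real-linear map
$\Lambda\colon\mathcal Y\times\X\to\X\times\C^n$,
\[
\Lambda(Y,y)=\Big(y-G(Vy+Yu),\ \Big(\int h_j(Vy+Yu)\Big)_{j<n}\Big),
\]
has a bounded right inverse.
\end{lemma}

\begin{proposition}\label{p41}
There exist compact pairs of every finite order and a pair of infinite order.
They can be chosen so that, for some $t_0$ and both signs,
\begin{equation}\label{nondeg}
\int_0^\infty|u(x,\pm t_0)|^2dx>0 .
\end{equation}
\end{proposition}

\begin{proof}
1. Let $(V,u)$ be a compact pair of order $n$, and let $\epsilon>0$. We construct
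a compact pair $(V',u')$ of order $n+1$ with
\begin{equation}\label{step}
\|u'-u\|_\X<\epsilon,\qquad
\jX^n|\partial^\alpha(V'-V)|<\epsilon\quad\text{for }|\alpha|\le n .
\end{equation}
The idea is to cancel the $n$-th moment by a weak potential placed far away.
Take a real $\theta\in C_c^\infty(\{x<0<t\})$ such that
\[
\kappa=\frac12\int\theta(X)(-ix)^n(4\pi it)^{-1/2}\hat f_+(x/2t)\ne0 .
\]
For $\zeta\in\C$ and large $R$ define the real even function
\[
Y_R^\zeta(X)=R^{-n-3/2}\,\Re\big(\zeta e^{-ix^2/4|t|}\big)
\big[\theta(X/R)+\theta(-X/R)\big].
\]
On its support $|X|$ and $|t|$ are comparable to $R$, and all derivatives of the
phase are bounded. Hence
\begin{equation}\label{Yb}
\begin{gathered}
\jX^n|\partial^\alpha Y_R^\zeta|\le C_\alpha|\zeta|R^{-3/2},\qquad
\|Y_R^\zeta\|_{L^1_tL^\infty_x}\le C|\zeta|R^{-1/2},\\
\Big|\int h_jY_R^\zeta y\Big|\le C|\zeta|R^{j-n}\|y\|_\X\qquad(j\le n).
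\end{gathered}
\end{equation}
As $t\to\pm\infty$,
\[
u(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t}\hat f_\pm(x/2t)+o(1)\quad\text{in }L^2_x .
\]
Insert this into $\int h_nY_R^\zeta u$ and rescale $X$ by $R$. On the support of
$\theta(-X/R)$ the main term is zero by (\ref{fpm}). On the support of
$\theta(X/R)$ the term containing $\bar\zeta$ carries the factor $e^{iRx^2/2t}$,
and its integral tends to zero. Therefore
\begin{equation}\label{kap}
\int h_nY_R^\zeta u=\kappa\zeta+o(1)|\zeta|,\qquad R\to\infty .
\end{equation}

Let $\mathcal Y$ be as in Lemma \ref{l42}. Define
$\Theta_R\colon\mathcal Y\times\X\times\C\to\X\times\C^{n+1}$ by
\[
\Theta_R(Y,y,\zeta)=\Big(y-GV'y,\ \Big(\int h_jV'y\Big)_{j\le n}\Big),\qquad
V'=V+Y+Y_R^\zeta .
\]
By (\ref{gb}) and (\ref{Yb}), these are polynomial maps of degree two with
uniformly bounded coefficients. By (\ref{Yb}) and (\ref{kap}), their values at
the point $(0,u,-c^{(n)}(0)/\kappa)$ tend to zero. Their derivatives at this
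point differ by $o(1)$ in norm from
\[
(Y,y,\zeta)\mapsto\big(\Lambda(Y,y),\ \kappa\zeta+\ell_R(Y,y)\big),
\]
where the functionals $\ell_R$ are uniformly bounded. So the derivatives have
uniformly bounded right inverses for large $R$. The contraction principle gives a
zero $(Y,u',\zeta)$ of $\Theta_R$ at distance $o(1)$ from this point. For large
$R$ it satisfies (\ref{step}) and $u'\neq0$.

2. Start from the pair $(V_0,u_0)$ of Lemma \ref{l41}. For large $t_0$ the
functions $u_0(\cdot,\pm t_0)$ are nonzero and have spectrum in a half-line. Such
functions cannot vanish on an interval, so $u_0$ satisfies (\ref{nondeg}). Apply
step 1 repeatedly with $\epsilon=2^{-n}\epsilon_0$. We obtain compact pairs
$(V_n,u_n)$ of order $n$ that converge in $\mathcal S(\R^2)\times\X$. Equation
(\ref{pair}) and each moment condition pass to the limit. If $\epsilon_0$ is
small, then (\ref{nondeg}) holds for all $u_n$ and for their limit.
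\end{proof}

\begin{lemma}\label{l43}
Let $(V,u)$ be a pair of order $2m$. Then $u$ is smooth, all its derivatives are
bounded and belong to $\X$, and
\[
|\partial^\alpha u(X)|\le C_\alpha\jX^{-m}\qquad\text{for }x\ge0 .
\]
\end{lemma}

\begin{proof}
For Schwartz $V$, the local smoothing estimate \cite{CS} gives
$\|VJf\|_{L^1_tH^{s+1/2}_x}\le C_s\|f\|_{H^s}$. By Minkowski's inequality, $VG$
maps $L^1_tH^s_x$ into $L^1_tH^{s+1/2}_x$. The function $F=Vu$ satisfies $F=VGF$,
so it lies in every $L^1_tH^s_x$. Hence $u\in C_b(\R;H^s)$ for all $s$, and
(\ref{eq}) controls the time derivatives. In particular $F$ and $c$ are Schwartz
functions.

For $t\ge0$,
\[
u=-\frac i{2\pi}\int_{-\infty}^0e^{i\phi}c(p)\,dp
+i\int_t^\infty U(t-s)F(s)\,ds,\qquad \phi=px-p^2t .
\]
The last term decreases rapidly in $\{t\ge0\}$ with all its derivatives. For
$x,t\ge0$ and $p<0$ we have $\phi_p=x+2|p|t\ge\min(1,|p|)|X|$ and
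$|\phi_{pp}|\le\phi_p/|p|$. Each integration by parts in the first term therefore
gains $|X|^{-1}$ and costs at most $|p|^{-2}$ near $p=0$. Since $c$ vanishes to
order $2m$, we may integrate by parts $m$ times without boundary terms.
Derivatives in $X$ only add powers of $p$. For $t\le0$ use $f_-$ and $p>0$ in the
same way.
\end{proof}

\begin{proposition}\label{p42}
Let $(V,u)$ be a pair of order $2m$, $m\ge3$, that satisfies (\ref{nondeg}). Put
$v(X)=\overline{u(-X)}$,
\[
\Gamma_0=\int_{-\infty}^x\bar uv\,dx,\qquad
\Gamma_1=\int_x^\infty|u|^2dx,\qquad
\Gamma_2=\int_{-\infty}^x|v|^2dx,
\]
\begin{equation}\label{Vl}
V_\lambda=V-2\partial_x^2\log\tau,\qquad
\tau=|\lambda+\Gamma_0|^2+\Gamma_1\Gamma_2 .
\end{equation}
For large $\lambda>0$ the real potentials $V_\lambda$ are pairwise distinct,
differ from $V$, and satisfy
\begin{equation}\label{Vb}
|\partial^\alpha(V_\lambda-V)|\le C_\alpha\lambda^{-1}\jX^{1-m},\qquad
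S_{V_\lambda}=S_V .
\end{equation}
\end{proposition}

\begin{proof}
1. Since $V$ is real and even, $v$ solves (\ref{eq}). By Lemma \ref{l43}, $u$ is
$O(\jX^{-m})$ for $x\ge0$, and $v$ is $O(\jX^{-m})$ for $x\le0$. Thus
$\bar uv=O(\jX^{-m})$ everywhere, and the conserved quantity $\int\bar uv\,dx$ is
zero. It follows that $\Gamma_0$ and $\Gamma_1\Gamma_2$ are $O(\jX^{1-m})$, with
all their derivatives. This proves the estimate in (\ref{Vb}).

The function $\log(\tau/\lambda^2)$ tends to zero as $|x|\to\infty$, so it is
determined by $V_\lambda-V$. By (\ref{nondeg}), $\Gamma_1\Gamma_2>0$ at
$(0,t_0)$. At this point $\tau/\lambda^2$ is a nonconstant polynomial in
$1/\lambda$ with constant term $1$. Hence, for large $\lambda$, the $V_\lambda$
differ from each other and from $V$.

2. Let $\psi$ solve (\ref{eq}) with a Schwartz incoming state. Introduce the row
$\mathbf u=(u,v)$ and
\[
N=\begin{pmatrix}-\Gamma_1&\lambda+\Gamma_0\\ \lambda+\bar\Gamma_0&\Gamma_2\end{pmatrix},
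\qquad
\mathbf n=\begin{pmatrix}-\int_x^\infty\bar u\psi\,dx\\[2pt]
\int_{-\infty}^x\bar v\psi\,dx\end{pmatrix}.
\]
Then $\det N=-\tau$, and (\ref{eq}) gives
\[
N_x=\mathbf u^*\mathbf u,\quad
N_t=i(\mathbf u^*\mathbf u_x-\mathbf u_x^*\mathbf u),\quad
\mathbf n_x=\mathbf u^*\psi,\quad
\mathbf n_t=i(\mathbf u^*\psi_x-\mathbf u_x^*\psi).
\]
Put $\mathbf b=N^{-1}\mathbf n$, $\tilde\psi=\psi-\mathbf u\mathbf b$ and
$\vartheta=\mathbf uN^{-1}\mathbf u^*=\partial_x\log\tau$. We find
\[
\mathbf b_x=N^{-1}\mathbf u^*\tilde\psi,\qquad
\mathbf b_t=iN^{-1}\big(\mathbf u^*(\tilde\psi_x+\vartheta\tilde\psi)
-\mathbf u_x^*\tilde\psi\big),
\]
and therefore
\begin{align*}
(i\partial_t+\partial_x^2-V)\tilde\psi
&=-i\mathbf u\mathbf b_t-2\mathbf u_x\mathbf b_x-\mathbf u\mathbf b_{xx}\\
&=2\big(\vartheta^2-\mathbf uN^{-1}\mathbf u_x^*
-\mathbf u_xN^{-1}\mathbf u^*\big)\tilde\psi=-2\vartheta_x\tilde\psi .
\end{align*}
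So $\tilde\psi\in\X$ solves (\ref{eq}) with the potential $V_\lambda$.

3. The two components of $\mathbf n$ are bounded by $\Gamma_1^{1/2}\|\psi\|_\X$
and $\Gamma_2^{1/2}\|\psi\|_\X$. Writing out $N^{-1}$, we obtain
\[
|\tilde\psi-\psi|\le C\big(|u|\,\Gamma_2^{1/2}+|v|\,\Gamma_1^{1/2}\big)\|\psi\|_\X .
\]
For $x\ge0$ the factors $u$ and $\Gamma_1^{1/2}$ are $O(\jX^{1/2-m})$. For
$x\le0$ the same is true of $v$ and $\Gamma_2^{1/2}$. Hence the right side tends
to zero in $L^2_x$ as $t\to\pm\infty$. Thus $\tilde\psi$ and $\psi$ have the same
asymptotic states at both ends. By density, $S_{V_\lambda}=S_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For (a), apply Proposition \ref{p42} to the pair of infinite order from
Proposition \ref{p41}. Formula (\ref{Vl}) does not depend on $m$, so (\ref{Vb})
holds for every $m$. For (b), apply it to a compact pair of order $2m$ with
$m\ge\max(3,N+1)$.
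\end{proof}

\section{Proofs of Lemmas \ref{l41} and \ref{l42}}\label{s5}

\begin{proof}[Proof of Lemma \ref{l41}]
We use the following stability property twice. Suppose that holomorphic operator
families $B_\epsilon(k)$ converge locally uniformly to $B_0(k)$, and that $k_0$
is an isolated point where $I-B_0$ is not invertible. Then, for small $\epsilon$,
$I-B_\epsilon$ fails to be invertible at some point near $k_0$. Otherwise the
maximum principle on a small circle would bound $(I-B_\epsilon(k_0))^{-1}$ along
a sequence $\epsilon\to0$, and $I-B_0(k_0)$ would be invertible.

Take an even function $0\le\chi\in C_c^\infty(-1,1)$ with integral $1$, and put
$V_\epsilon=s\epsilon^{-1}\chi(x/\epsilon)\chi(t)$ with $s$ real. In the variable
$\xi=x/\epsilon$, the equation $u=g_kV_\epsilon u$ reduces to $u=B_\epsilon(k)u$
in $C([-1,1]^2)$, where $B_\epsilon(k)$ has the kernel
\[
s\,g_k\big(\epsilon(\xi-\xi'),t-t'\big)\chi(\xi')\chi(t').
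\]
By (\ref{gb}), these compact operators converge to $B_0(k)$ locally uniformly in
$k$, and $B_0(k)\to0$ as $\Im k\to\infty$. So the points of $\Im k>0$ where
$I-B_0$ is not invertible are isolated.

By (\ref{g}), $g_i(0,-t)=\overline{g_i(0,t)}$, and $|g_i(0,t)|\to\infty$ as
$t\to0$. The kernel $\chi(t)^{1/2}g_i(0,t-t')\chi(t')^{1/2}$ therefore defines a
nonzero compact self-adjoint operator. Let $1/s$ be one of its nonzero
eigenvalues. Then $w=s\,g_i(0,\cdot)*(\chi w)$ has a nonzero solution in
$L^2(-1,1)$. Iterating this equation shows that $w$ is continuous, so
$I-B_0(i)$ is not invertible. By stability, $V_\epsilon$ has an exceptional point
for some $\epsilon>0$.

By Statement \ref{st1}, the set of $(\sigma,k)$ such that $0\le\sigma\le1$ and
$k$ is exceptional for $\sigma V_\epsilon$ is compact. Take a point
$(\sigma_0,k_0)$ of this set with the least $\sigma_0$. Then $\sigma_0>0$, and
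$k_0$ is real by stability. Let $u\ne0$ solve $u=\sigma_0g_{k_0}V_\epsilon u$; it
belongs to $\X$. Since $g_{k_0}(x+2k_0t,t)=g_0(x,t)$, the functions
$\sigma_0V_\epsilon(x+2k_0t,t)$ and $u(x+2k_0t,t)$ form a compact pair.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l42}]
The operator $GV$ is compact on $\Z$ and bounded from $\Z$ to $\X$. Its square is
thus compact on $\X$, and $\Lambda(0,\cdot)$ is a Fredholm operator. Let $Y$ range
over all real even functions in $C_c^\infty(\R^2)$. It suffices to show that no
nonzero continuous functional annihilates the range of $\Lambda$.

Such a functional is the real part of a complex-linear functional
$(\ell,(a_j))\in\X^*\times\C^n$. The functional $\ell\circ G$ on $L^1_tL^2_x$ is
given by some $z_0\in L^\infty_tL^2_x$. Put $z=z_0-\sum a_jh_j$. The annihilation
condition says that
\[
\ell(y)=\int zVy\quad\text{for all }y,\qquad
\Re\int Yzu=0\quad\text{for all }Y .
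\]
In terms of $w=\check z$ and $P=-\sum a_j\check h_j$, these relations give
\begin{equation}\label{ann}
w=P+GVw,\qquad \Re(u\check w+\check uw)=0 .
\end{equation}
We must prove that $P=0$ and $w=0$.

Let $b(p)=\int e_p^{-1}Vw$, an entire function, and let
$\supp V\subset\{|t|<t_0\}$. For $t>t_0$ the Fourier transforms in $x$ of $u$ and
$\check u$ are
\[
-ic(p)e^{-ip^2t}\mathbf 1_{p<0}\qquad\text{and}\qquad
ic(-p)e^{ip^2t}\mathbf 1_{p<0}.
\]
The same formulas, with $b$ in place of $c$, hold for $w-P$ and
$\check w-\check P$. So $u\check w+\check uw$ has spectrum in $(-\infty,0]$. It
is purely imaginary by (\ref{ann}), so its spectrum is symmetric, and hence
contained in $\{0\}$. For $p<0$ and $t>t_0$ this means that
\begin{multline}\label{conv}
\frac1{2\pi}\int_p^0\big[c(r)b(r-p)+b(r)c(r-p)\big]e^{i(p^2-2pr)t}\,dr\\
+q_-(p,t)e^{-ip^2t}+q_+(p,t)e^{ip^2t}=0 .
\end{multline}
The last two terms come from $\check Pu$ and $P\check u$, and $q_\pm$ are
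polynomials in $t$.

For fixed $p$ the integral tends to zero as $t\to\infty$. Hence $q_\pm=0$. If
$P\ne0$, its part of highest total degree is $ax^d$ with $a\neq0$. Since
\[
q_+e^{ip^2t}=P(i\partial_p,t)\big[ic(-p)e^{ip^2t}\big],
\]
the coefficient of $t^d$ in $q_+$ is then $ia(-2p)^dc(-p)$, which does not vanish
identically. Therefore $P=0$, and all $a_j$ are zero.

Now the integral in (\ref{conv}) vanishes for $t>t_0$. It is entire in $t$, so
the expression in brackets is zero. Thus $c(r)b(s)+b(r)c(s)=0$ for $r<0<s$, and
by analyticity for all $r,s$. Setting $r=s$ gives $b=0$. So the solution
$w\in\X$ of (\ref{eq}) vanishes for $t>t_0$. Hence $w=0$ and $\ell=0$.
\end{proof}

\begin{thebibliography}{BPPP}

\bibitem[BPPP]{BPPP} M. Boiti, F. Pempinelli, A. Pogrebkov, B. Prinari,
B\"acklund and Darboux transformations for the nonstationary Schr\"odinger
equation, arXiv:math-ph/9902019.

\bibitem[CR]{CR} P. Caro, A. Ruiz, An inverse problem for data-driven prediction
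in quantum mechanics, arXiv:2302.10553.

\bibitem[CS]{CS} P. Constantin, J.-C. Saut, Local smoothing properties of
dispersive equations, J. Amer. Math. Soc. 1 (1988), 413--439.

\bibitem[EW]{EW} V. Enss, R. Weder, The geometrical approach to multidimensional
inverse scattering, J. Math. Phys. 36 (1995), 3902--3921.

\bibitem[FA]{FA} A.S. Fokas, M.J. Ablowitz, On the inverse scattering of the
time-dependent Schr\"odinger equation and the associated
Kadomtsev--Petviashvili equation, Stud. Appl. Math. 69 (1983), 211--228.

\bibitem[GN]{GN} P.G. Grinevich, R.G. Novikov, Transparent potentials at fixed
energy in dimension two. Fixed-energy dispersion relations for the fast decaying
potentials, Comm. Math. Phys. 174 (1995), 409--446.

\bibitem[J]{J} Q. Jia, Determining potentials from the scattering map of the
time-dependent Schr\"odinger equation, arXiv:2606.26581.

\bibitem[KN]{KN} A.V. Kazeykina, R.G. Novikov, Absence of exponentially localized
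solitons for the Novikov--Veselov equation at negative energy, Nonlinearity 24
(2011), 1821--1830.

\bibitem[M]{M} S.V. Manakov, The inverse scattering transform for the
time-dependent Schr\"odinger equation and Kadomtsev--Petviashvili equation,
Physica D 3 (1981), 420--427.

\bibitem[MZ]{MZ} S.V. Manakov, V.E. Zakharov, L.A. Bordag, A.R. Its,
V.B. Matveev, Two-dimensional solitons of the Kadomtsev--Petviashvili equation
and their interaction, Phys. Lett. A 63 (1977), 205--206.

\bibitem[MS]{MS} V.B. Matveev, M.A. Salle, Darboux Transformations and Solitons,
Springer, 1991.

\bibitem[P]{P} B.S. Pavlov, The nonself-adjoint Schr\"odinger operator II, in:
Topics in Mathematical Physics, vol. 2, Consultants Bureau, 1968.

\bibitem[T]{T} E.C. Titchmarsh, The Theory of Functions, 2nd ed., Oxford
University Press, 1939.

\bibitem[W]{W} R. Weder, Inverse scattering for $N$-body systems with
time-dependent potentials, in: Inverse Problems of Wave Propagation and
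Diffraction, Lecture Notes in Physics 486, Springer, 1997.

\bibitem[Z]{Z} X. Zhou, Inverse scattering transform for the time dependent
Schr\"odinger equation with applications to the KPI equation, Comm. Math. Phys.
128 (1990), 551--564.

\end{thebibliography}

\end{document}
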